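\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.05in,textheight=8.60in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Ovals Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short, self-contained proof of Suragan's theorem that $-\partial_s^2+\kappa^2\geq4\pi^2/\ell^2$ on every closed curve of length $\ell$ in $\R^n$, with equality only for the ovals of Benguria and Loss. One antisymmetric test function replaces the existence, regularity and convexity theory for minimizers. The remaining comparison of differential equations is reduced to two exponential bounds.
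\end{abstract}
\maketitle

\section{Introduction and the main result}

Consider a closed curve $\gamma\in W^{2,2}(\T_\ell;\R^n)$, $n\geq2$, in arclength parametrization on $\T_\ell=\R/\ell\mathbb Z$, with unit tangent $T$ and curvature $\kappa=\abs{T'}$. The curve may be nonplanar and may cross itself. The bottom of the spectrum of $-\partial_s^2+\kappa^2$ is
\begin{equation}\label{eq:rq}
 \lambda_1(\gamma)=\inf_{0\ne f\in H^1(\T_\ell)}
 \frac{\int(\abs{f'}^2+\kappa^2\abs f^2)\dd s}{\int\abs f^2\dd s}.
\end{equation}
As usual, the infimum is attained by a strictly positive ground state, unique up to a factor. The following statement was conjectured by Benguria and Loss \cite{BL} and proved by Suragan \cite{S2}.

\begin{theorem}\label{thm:main}
Put $\omega=2\pi/\ell$. Then $\lambda_1(\gamma)\geq\omega^2$. The two sides are equal exactly when
\begin{equation}\label{eq:ovals}
 T=\frac{Y}{\abs Y},\qquad Y(s)=A\cos(\omega s)+B\sin(\omega s),
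\end{equation}
for some linearly independent $A,B\in\R^n$, and the ground state is then a multiple of $\abs Y$.
\end{theorem}

At length $2\pi$, the lower bounds $1/4$ and $1/2$ are due to Burchard and Thomas \cite{BT03} and to Benguria and Loss \cite{BL}. They were raised by Linde \cite{Linde06,Linde25} and then by Suragan \cite{S1}, who reached $0.96$. The ovals were shown to be local minimizers in \cite{BT}. A solution by control theory was announced in \cite{CDJT}; the later papers \cite{Linde25,S1} treat the problem as open, and we make no use of that announcement. The related Lieb--Thirring inequality on the line was settled by Read and Schulz \cite{RS}, and it is not needed here either.

The proof in \cite{S2} has two parts. The first is Denzler's theorem \cite{Denzler} that a minimizing curve exists and is planar, strictly convex and analytic. This rests on a relaxed problem and on the exclusion of its singular minimizers, whose amplitude vanishes. The second part compares the Euler equation of the minimizer with a harmonic oscillator. It depends on a monotonicity lemma, proved by differentiating along a family of coefficients and estimating a kernel in three cases.

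We dispense with the first part and shorten the second. The new step is Lemma~\ref{lem:replace}. Using the chord $\abs{T(s)-T(s')}$ as a two-particle wave function, it replaces any curve, in any dimension, by the planar curve built from the first two antiperiodic eigenfunctions of a Hill operator. The Rayleigh quotient does not increase. Sturm theory then gives convexity, and the eigenvalue equations give compactness and the limiting equation. No relaxed problem or Lagrange multiplier appears, and a degenerating sequence is covered by the same argument as a convergent one.

The comparison with an ellipse in Section~\ref{sec:system}, including the identity \eqref{eq:radial}, is Suragan's idea. Lemma~\ref{lem:comparison} is a version of \cite[Lemma~2.1]{S2}, for which we give a shorter proof. The passage between a curve and a pair of orthogonal functions comes from \cite{BL} and is Levi-Civita's squaring map \cite{LC}. Improving such a pair by passing to eigenfunctions is the familiar Lieb--Thirring duality \cite{LT,FGL}, and the sign in \eqref{eq:phi} is Girardeau's \cite{Gir}. We do not treat the further results of \cite{S2} on stationary curves and almost minimizers.

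\section{A comparison lemma}\label{sec:comparison}

Given a continuous function $\varrho(t)>0$, consider the linear system
\begin{equation}\label{eq:linear}
 \varrho\,\dot y=p,\qquad \varrho\,\dot p=\tfrac14(1-3\varrho^2)y .
\end{equation}
Let a prime denote the derivative in $\sigma=\int\mathrm dt/\varrho$. Then $p=y'$ and $y''=(\frac14-q)y$ with $q=\frac34\varrho^2$, so that
\begin{equation}\label{eq:exp}
 \Big(e^{\pm\sigma/2}\big(\tfrac12y\mp y'\big)\Big)'=\pm\, e^{\pm\sigma/2}q\,y .
\end{equation}
We call $\int y^2\dd\sigma=\int y^2\dd t/\varrho$ the \emph{mass} of $y$. The lemma says that lowering $\varrho$ increases the mass collected before the first zero.

\begin{lemma}\label{lem:comparison}
Let $R>0$ be continuous and periodic, and suppose that every solution of \eqref{eq:linear} with $\varrho=R$ has arbitrarily large zeros. Let $r$ be continuous with $0<r\leq R$ on $[0,h)$. Let $(u,p)$ solve \eqref{eq:linear} with $\varrho=r$, and assume
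\[
 u>0\ \text{ on }[0,h),\qquad \lim_{t\to h}u(t)=0,\qquad p(0)\leq\tfrac12u(0).
\]
If $U$ is the solution for $\varrho=R$ with the same initial data and $h_0$ is its first positive zero, then
\[
 \int_0^h\frac{u^2}{r}\dd t\geq\int_0^{h_0}\frac{U^2}{R}\dd t,
\]
with strict inequality unless $r\equiv R$ on $[0,h)$.
\end{lemma}

\begin{proof}
For $\xi>0$, let $y$ be the solution for $\varrho=R$ with data $(\xi,\eta)$ at time $t$. Measure $\sigma$ from that time, let $\sigma=D$ be the next zero of $y$, and put
\[
 G(t,\xi,\eta)=\int_0^Dy^2\dd\sigma,\qquad S=\xi^2+\eta G_\xi+\tfrac14\xi G_\eta .
\]
The zero is simple, so $G$ is $C^1$. Since $y(D)=0$, the derivative of $G$ in the direction $(\xi_1,\eta_1)$ is $2\int_0^Dyz\dd\sigma$, where $z$ is the solution with data $(\xi_1,\eta_1)$. Each quotient $z/y$ is monotone on $[0,D)$ because the Wronskian is constant. Taking the data $(0,1)$ shows that $G_\eta>0$.

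We claim that $S\geq0$ whenever $\beta:=\frac12\xi-\eta\geq0$. Let $w$ be the solution with data $(1,-\frac12)$. The solution with data $(\eta,\frac14\xi)$ is $\frac12y-\beta w$, and $\xi^2=-2\int_0^Dyy'\dd\sigma$. Hence
\[
 S=2\int_0^Dy\,\big(\tfrac12y-y'-\beta w\big)\dd\sigma .
\]
The upper sign in \eqref{eq:exp} gives $\frac12y-y'\geq\beta e^{-\sigma/2}$ on $[0,D)$. The lower sign gives $w'\leq-\frac12w$, and so $w\leq e^{-\sigma/2}$, up to the first zero of $w$. Beyond such a zero $w$ stays negative on $[0,D)$, since $w/y$ is monotone. Thus the integrand is nonnegative, as claimed.

Along solutions with $\varrho=R$, the function $G$ decreases at the rate $y^2/R$. This means that $G_t+S/R-\frac34R\,\xi G_\eta=0$. Along $(u,p)$ we therefore have
\[
 \frac{\mathrm d}{\mathrm dt}G(t,u,p)+\frac{u^2}r
 =G_t+\frac Sr-\frac34r\,uG_\eta
 =\Big(\frac1r-\frac1R\Big)S+\frac34(R-r)\,uG_\eta .
\]
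By \eqref{eq:exp} the inequality $p\leq\frac12u$ persists on $[0,h)$. So the right side is nonnegative, and it is positive where $r<R$. Moreover $G(t,u,p)\leq u^2G(t,1,\frac12)\to0$ as $t\to h$, because $G$ is periodic in $t$. Integration over $[0,h)$ finishes the proof.
\end{proof}

\section{The limiting system and its nodal mass}\label{sec:system}

Minimizing sequences will lead to real solutions $u(\tau),v(\tau)$, $\tau\in\R$, of
\begin{equation}\label{eq:system}
 4u''=(a-3r^2)u,\qquad 4v''=(b-3r^2)v,\qquad r=u^2+v^2,\quad a\geq b,
\end{equation}
on which the conserved energy vanishes:
\begin{equation}\label{eq:energy}
 4\abs{\zeta'}^2-au^2-bv^2+r^3=0,\qquad \zeta=u+iv\in\mathbb C=\R^2 .
\end{equation}
For a nontrivial solution $r>0$ everywhere, since $\zeta=0$ would force $\zeta'=0$. It follows that $a>0$. The Wronskian $W=uv'-vu'$ satisfies
\begin{equation}\label{eq:W}
 4W'=(b-a)uv .
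\end{equation}
A dot denotes the derivative in the second time variable $t=\int_0^\tau r$.

\subsection*{Equal coefficients}
Suppose that $a=b$ and put $Q=\zeta^2$. Then $\dot Q=2\zeta'/\bar\zeta$, and \eqref{eq:system}--\eqref{eq:energy} give
\begin{equation}\label{eq:ellipse}
 \ddot Q=\frac{2(\bar\zeta\zeta''-\abs{\zeta'}^2)}{r\bar\zeta^2}=-Q,
 \qquad \operatorname{Im}(\bar Q\dot Q)=2W .
\end{equation}
As $\mathrm d\tau=\mathrm dt/\abs Q$, the line $\tau\in\R$ corresponds to a maximal $t$-interval on which $Q\neq0$.

If $W=0$, then $Q$ oscillates on a line through the origin, and this interval has length $\pi$. Hence $\zeta=\sqrt r\,\nu$ for a constant unit vector $\nu$, and $\int_\R(\nu\cdot\zeta)^2\dd\tau=\pi$.

If $W\neq0$, then $Q$ runs around an ellipse. Consecutive zeros of $u=\sqrt r\cos(\frac12\arg Q)$ are $2\pi$ apart in $t$. Since $Q(t+\pi)=-Q(t)$, the mass between them is
\begin{equation}\label{eq:pi}
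 \int u^2\dd\tau=\frac12\int_0^{2\pi}\Big(1+\frac{\operatorname{Re}Q}{\abs Q}\Big)\dd t=\pi .
\end{equation}

\subsection*{The general case}
We call $\zeta$ antiperiodic if $\zeta(\tau+L)=-\zeta(\tau)$ for some $L>0$.

\begin{proposition}\label{prop:mass}
Let $\zeta$ be a nontrivial solution of \eqref{eq:system}--\eqref{eq:energy} with $W\geq0$, and suppose that $\zeta$ is antiperiodic or belongs to $H^1(\R)$. Then there are a unit vector $\nu$ and an interval $J$ such that $\nu\cdot\zeta$ has no zero in $J$ and
\[
 \int_J(\nu\cdot\zeta)^2\dd\tau\geq\pi .
\]
If $a>b$ and $W\not\equiv0$, the inequality can be taken to be strict.
\end{proposition}

\begin{proof}
The case $a=b$ has just been treated. If $a>b$ and $W\equiv0$, then $uv\equiv0$ by \eqref{eq:W}. One component then vanishes identically, so its coefficient is irrelevant and we are back in the case $a=b$.

Now let $a>b$ and $W\not\equiv0$. Replacing $\zeta$ by $a^{-1/4}\zeta(a^{-1/2}\tau)$ preserves masses, so we may assume $a=1$. The function $W$ is periodic or tends to zero at infinity. It therefore has a positive maximum, say at $\tau=0$, and $uv=0$ there by \eqref{eq:W}. At a zero of $u$ we would have $4W''=(1-b)W>0$. Hence $v(0)=0$, and after changing the sign of $\zeta$ if necessary, $u(0)>0$ and $v'(0)>0$.

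Let $J$ be the maximal interval around $0$ on which $u>0$. At both ends of $J$, finite or not, $u$ tends to zero. On $J$ we have $(v/u)'=W/u^2\geq0$. Consequently $g=(1-b)v^2/r$ vanishes at $0$, is positive elsewhere in $J$, and satisfies $t\dot g\geq0$.

Let $\zeta_0$ solve \eqref{eq:system} with $a=b=1$ and the same data as $\zeta$ at $0$. It has zero energy because $v(0)=0$, and its Wronskian is $W(0)>0$. Regard $U=\operatorname{Re}\zeta_0$ and $R=\abs{\zeta_0}^2$ as functions of its own time $t$. By the discussion above, $R$ is positive and $\pi$-periodic, and $U$ has zeros at intervals of $2\pi$.

From \eqref{eq:system}--\eqref{eq:energy} we get $r''=u^2+bv^2-2r^3$. In the time $t$ this equation and its counterpart for $\zeta_0$ read
\[
 \frac{\mathrm d^2}{\mathrm dt^2}r^2+4r^2=2-2g,\qquad
 \frac{\mathrm d^2}{\mathrm dt^2}R^2+4R^2=2 .
\]
The initial data agree. Therefore, for $t\neq0$ in the image of $J$,
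\begin{equation}\label{eq:radial}
 R(t)^2-r(t)^2=\int_0^t\sin(2(t-x))\,g(x)\dd x=\int_0^t\sin^2(t-x)\,\dot g(x)\dd x>0 .
\end{equation}

The functions $u$ and $U$ solve \eqref{eq:linear} with $\varrho=r$ and $\varrho=R$, and \eqref{eq:energy} gives $\abs{u'(0)}\leq\frac12u(0)$. By Sturm separation from $U$, every solution for $\varrho=R$ oscillates in both time directions. Apply Lemma~\ref{lem:comparison} forward and backward from $t=0$ and add. The mass of $u$ on $J$ then exceeds the mass of $U$ between two consecutive zeros, which is $\pi$ by \eqref{eq:pi}.
\end{proof}

\section{From a curve to two eigenfunctions}\label{sec:replace}

By scaling we take $\ell=2\pi$ from now on. A pair $(f,T)$ of $H^1$ functions on $\T_{2\pi}$ is \emph{admissible} if $f>0$, $T$ is a unit vector in $\R^n$, and $\int T\dd s=0$. Its quotient is
\[
 \lambda=\frac{\int(f_s^2+f^2\abs{T_s}^2)\dd s}{\int f^2\dd s}
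 =\frac{\int\abs{(fT)_s}^2\dd s}{\int\abs{fT}^2\dd s}.
\]
Let $\Lambda$ be the infimum of these quotients. Each coordinate of $fT$ has a zero, so Poincar\'e's inequality gives $\Lambda\geq\frac14$. We must show that $\Lambda\geq1$.

Given an admissible pair with quotient $\lambda$, introduce $\tau$ by $\mathrm d\tau=\mathrm ds/f$, and let $L$ be the period in $\tau$. Primes now refer to $\tau$, and integrals are over one period in $\tau$ unless marked otherwise. Consider
\[
 H=4\partial_\tau^2+3\lambda f^2\qquad\text{on functions with }y(\tau+L)=-y(\tau),
\]
with eigenvalues $a_1\geq a_2\geq\cdots$. The oscillation theorem for Hill's equation \cite[Chapter~8, Theorem~3.1]{CL} states that $a_2>a_3$, and that eigenfunctions for $a_1$ and $a_2$ have exactly one zero in $[0,L)$. Write $a=a_1$, $b=a_2$, and choose corresponding real eigenfunctions $u,v$ with
\begin{equation}\label{eq:norm}
 \int u^2=\int v^2=\pi,\qquad\int uv=0 .
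\end{equation}
As before, put $\zeta=u+iv$, $r=\abs\zeta^2$ and $W=uv'-vu'$.

\begin{lemma}\label{lem:replace}
The sign of $v$ can be chosen so that $W>0$. Moreover,
\begin{equation}\label{eq:chain}
 \Lambda\int r^3\leq4\int\abs{\zeta'}^2\leq\lambda\int r^3-\lambda\int(r-f)^2(r+2f).
\end{equation}
If the second inequality is an equality, then with $\tilde T=\zeta^2/r$ we have, for all $\tau$ and $\sigma$,
\begin{equation}\label{eq:chords}
 f(\tau)f(\sigma)\abs{T(\tau)-T(\sigma)}^2=r(\tau)r(\sigma)\abs{\tilde T(\tau)-\tilde T(\sigma)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u>0$ on $(\tau_1,\tau_1+L)$. By orthogonality the zero $\tau_0$ of $v$ lies inside this interval, and we choose the sign so that $v'(\tau_0)>0$. Then $W(\tau_0)>0$ and $W(\tau_1)=-v(\tau_1)u'(\tau_1)>0$. The function $W$ is periodic, and it is monotone between the zeros of $uv$ because \eqref{eq:W} holds here too. Hence $W>0$, and in particular $r>0$.

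In the arclength $\mathrm d\tilde s=r\dd\tau$ the pair $(r,\tilde T)$ is admissible. Indeed, \eqref{eq:norm} says that $\int\mathrm d\tilde s=2\pi$ and $\int\tilde T\dd\tilde s=\int\zeta^2=0$. Since $r\tilde T=\zeta^2$, its quotient is $4\int\abs{\zeta'}^2/\int r^3$. This is the first inequality in \eqref{eq:chain}.

For the second, define on $[0,L]^2$
\begin{equation}\label{eq:phi}
 \phi(\tau,\sigma)=\operatorname{sgn}(\tau-\sigma)\sqrt{f(\tau)f(\sigma)}\;\chi(\tau,\sigma),
 \qquad \chi(\tau,\sigma)=\abs{T(\tau)-T(\sigma)} .
\end{equation}
This function is antisymmetric. Since $\chi$ vanishes on the diagonal, $\phi$ is an antiperiodic $H^1$ function of each variable. Its coefficients in the orthonormal product basis of eigenfunctions of $H$ satisfy $c_{jk}=-c_{kj}$, and so
\begin{equation}\label{eq:pauli}
 \iint\big(3\lambda f(\tau)^2\phi^2-4\phi_\tau^2\big)
 =\sum_{j\neq k}\frac{a_j+a_k}2\,c_{jk}^2\leq\frac{a+b}2\iint\phi^2 .
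\end{equation}

Put $m=T(\tau)\cdot T(\sigma)$. Then $\chi^2=2-2m$ and $\chi\chi_\tau=-T'(\tau)\cdot T(\sigma)$. Since $T'(\tau)\perp T(\tau)$, we have $(\chi\chi_\tau)^2\leq\abs{T'(\tau)}^2(1-m^2)$. Thus $\chi_\tau^2\leq\frac12\abs{T'(\tau)}^2(1+m)$ almost everywhere. Integrate in $\sigma$ against $f(\sigma)\dd\sigma=\mathrm ds$ and use $\int T\dd s=0$:
\[
 \int\chi^2\dd s=4\pi,\qquad\int\chi\chi_\tau\dd s=0,\qquad\int\chi_\tau^2\dd s\leq\pi\abs{T'(\tau)}^2 .
\]
It follows that $\int\phi^2\dd\sigma=4\pi f(\tau)$, so $\iint\phi^2=8\pi^2$, and that
\[
 \iint\phi_\tau^2\leq\pi\int\Big(\frac{f'^2}f+f\abs{T'}^2\Big)
 =\pi\int(f_s^2+f^2\abs{T_s}^2)\dd s=\pi\lambda\int f^3 .
\]
The left side of \eqref{eq:pauli} is therefore at least $8\pi\lambda\int f^3$. Together with the eigenvalue equations this gives
\[
 2\lambda\int f^3\leq\pi(a+b)=3\lambda\int f^2r-4\int\abs{\zeta'}^2 .
\]
This is the second inequality in \eqref{eq:chain}, because $3f^2r-2f^3=r^3-(r-f)^2(r+2f)$.

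Equality here forces equality in \eqref{eq:pauli}. Since $a_3<b$, the function $\phi$ is then a multiple of $u(\tau)v(\sigma)-v(\tau)u(\sigma)$. After squaring, the two sides of \eqref{eq:chords} are proportional. Both have integral $8\pi^2$, so they coincide.
\end{proof}

\section{The lower bound and the equality cases}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The inequality.} Take admissible pairs $(f_k,T_k)$ with $\lambda_k\to\Lambda$ and $\int f_k^2\dd s=\int f_k^3=1$. Let $L_k,\zeta_k,r_k$ and the eigenvalues $a^{(k)}\geq b^{(k)}$ be as in Section~\ref{sec:replace}. The $f_k$ are bounded in $H^1(\T_{2\pi})$, so $f_k\leq C$ and $L_k\geq2\pi/C$. Since $\int r_k=2\pi$, \eqref{eq:chain} gives
\[
 \Lambda\int r_k^3\leq3\lambda_k\int f_k^2r_k\leq6\pi C^2\lambda_k,\qquad
 \lambda_k\int\abs{r_k-f_k}^3\leq(\lambda_k-\Lambda)\int r_k^3 .
\]
Hence $\int\abs{r_k-f_k}^3\to0$ and $\int r_k^3\to1$. Using \eqref{eq:chain} again, $4\int\abs{\zeta_k'}^2\to\Lambda$.

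In particular $\zeta_k$ is bounded in $H^1(0,L_k)$, and so uniformly bounded on $\R$. The eigenvalues are bounded, being Rayleigh quotients of $u_k$ and $v_k$. The eigenvalue equations then bound $\zeta_k''$ uniformly. Translate $\tau$ so that $r_k$ is largest at $0$; then $2\pi r_k(0)^2\geq\int r_k^3\to1$.

Along a subsequence, $L_k\to L\in(0,\infty]$, the eigenvalues tend to limits $a\geq b$, and $\zeta_k\to\zeta\not\equiv0$ in $C^1_{\mathrm{loc}}(\R)$. Also $f_k\to r=\abs\zeta^2$ in $L^3_{\mathrm{loc}}$. The limit satisfies $W\geq0$ and
\[
 4u''=(a-3\Lambda r^2)u,\qquad 4v''=(b-3\Lambda r^2)v,
\]
so $\mathcal E=4\abs{\zeta'}^2-au^2-bv^2+\Lambda r^3$ is constant.

If $L=\infty$, Fatou's lemma gives $\zeta\in H^1(\R)$. Then $\mathcal E$ is integrable on $\R$, and so $\mathcal E=0$. If $L<\infty$, then $\zeta$ is antiperiodic and $4\int\abs{\zeta'}^2=\Lambda\int r^3$. Testing the equations with $u$ and $v$ gives $\int(au^2+bv^2)=2\Lambda\int r^3$. Thus $\int\mathcal E=0$, and again $\mathcal E=0$.

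In both cases Proposition~\ref{prop:mass} applies to $\Lambda^{1/4}\zeta$. The interval $J$ it provides has length at most $L$, since $\nu\cdot\zeta$ has no zero there. By \eqref{eq:norm}, each $\nu\cdot\zeta_k$ has mass $\pi$ per period. Fatou's lemma now yields
\[
 \pi\leq\sqrt\Lambda\int_J(\nu\cdot\zeta)^2\dd\tau\leq\sqrt\Lambda\,\pi .
\]
Hence $\Lambda\geq1$. Applied to the ground state and tangent of $\gamma$, this gives $\lambda_1(\gamma)\geq1$.

\smallskip
\emph{The equality cases.} Suppose that $\lambda_1(\gamma)=1$, and apply Lemma~\ref{lem:replace} to the positive ground state $f$ and the tangent $T$. Since $\lambda=\Lambda=1$, both inequalities in \eqref{eq:chain} are equalities and $r=f$. So $\zeta$ is itself an antiperiodic solution of \eqref{eq:system} with $W>0$, and its energy vanishes by the computation above. Each $\nu\cdot\zeta$ has mass exactly $\pi$ per period, so the strict part of Proposition~\ref{prop:mass} forces $a=b$.

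Now $\mathrm dt=r\dd\tau=\mathrm ds$, and \eqref{eq:ellipse} shows that $f\tilde T=\zeta^2$ is a linear combination of $\cos s$ and $\sin s$. By \eqref{eq:chords}, $T(\tau)\cdot T(\sigma)=\tilde T(\tau)\cdot\tilde T(\sigma)$ for all $\tau,\sigma$. Hence $T$ is the image of $\tilde T$ under a linear isometry $\R^2\to\R^n$. Therefore $fT=A\cos s+B\sin s$, and $A,B$ are independent because $f>0$. This is \eqref{eq:ovals}, with $f=\abs Y$.

Conversely, if $T$ has the form \eqref{eq:ovals}, the quotient of $f=\abs Y$ in \eqref{eq:rq} is $\int\abs{Y_s}^2\dd s/\int\abs Y^2\dd s=1$. By the lower bound, $\lambda_1(\gamma)=1$ and $\abs Y$ is the ground state.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} R.~D. Benguria and M. Loss, \emph{Connection between the Lieb--Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane}, Contemp. Math. \textbf{362} (2004), 53--61.

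\bibitem{BT03} A. Burchard and L.~E. Thomas, \emph{On the Cauchy problem for a dynamical Euler's elastica}, Comm. Partial Differential Equations \textbf{28} (2003), 271--300.

\bibitem{BT} A. Burchard and L.~E. Thomas, \emph{On an isoperimetric inequality for a Schr\"odinger operator depending on the curvature of a loop}, J. Geom. Anal. \textbf{15} (2005), 543--563.

\bibitem{CDJT} Y. Chitour, J. Denzler, F. Jean and E. Tr\'elat, \emph{Solution of the Ovals problem}, arXiv:2503.02431.

\bibitem{CL} E.~A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem{Denzler} J. Denzler, \emph{Existence and regularity for a curvature dependent variational problem}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3829--3845.

\bibitem{FGL} R.~L. Frank, D. Gontier and M. Lewin, \emph{The nonlinear Schr\"odinger equation for orthonormal functions II: application to Lieb--Thirring inequalities}, Comm. Math. Phys. \textbf{384} (2021), 1783--1828.

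\bibitem{Gir} M. Girardeau, \emph{Relationship between systems of impenetrable bosons and fermions in one dimension}, J. Math. Phys. \textbf{1} (1960), 516--523.

\bibitem{LC} T. Levi-Civita, \emph{Sur la r\'egularisation du probl\`eme des trois corps}, Acta Math. \textbf{42} (1920), 99--144.

\bibitem{LT} E.~H. Lieb and W.~E. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in: Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem{Linde06} H. Linde, \emph{A lower bound for the ground state energy of a Schr\"odinger operator on a loop}, Proc. Amer. Math. Soc. \textbf{134} (2006), 3629--3635.

\bibitem{Linde25} H. Linde, \emph{An improved bound for the ground state of a Schr\"odinger operator on a loop}, arXiv:2504.20229.

\bibitem{RS} L. Read and M.~R. Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.

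\bibitem{S1} D. Suragan, \emph{An improved bound for the Ovals problem}, arXiv:2609.10775.

\bibitem{S2} D. Suragan, \emph{A proof of the Ovals conjecture}, arXiv:2611.31665.

\end{thebibliography}
\end{document}
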